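\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{notation}{{\sc Notation}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\def\CA{\mathcal{A}}\def\CB{\mathcal{B}}\def\CH{\mathcal{H}}\def\CI{\mathcal{I}}
\def\CJ{\mathcal{J}}\def\CL{\mathcal{L}}\def\CM{\mathcal{M}}\def\CN{\mathcal{N}}
\def\CR{\mathcal{R}}\def\CS{\mathcal{S}}\def\CT{\mathcal{T}}
\def\A{\mathbb{A}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}\def\fp{\mathbb{F}_{p}}
\def\fm{\mathfrak{m}}\def\fa{\mathfrak{a}}\def\sH{\mathsf{H}}\def\bR{\mathbf{R}}
\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}\def\diag{\operatorname{diag}}\def\Nrd{\operatorname{Nrd}}
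\def\Fr{\operatorname{Fr}}\def\tr{\operatorname{tr}}

\begin{document}

\title[Automorphic representations of unit groups]{Automorphic representations of unit groups of finite-dimensional algebras over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F70; 22E55; 22D30}
\keywords{Unit group; algebra group; automorphic representation; multiplicity one; Weil representation; Gutkin's conjecture}

\begin{abstract}
Let $\CA$ be an arbitrary finite-dimensional algebra over a global field or, more generally, a finite algebra over the function ring of a nilpotent thickening of a curve over a finite field. We decompose $L^{2}(\CA^{\times}\backslash\CA_{\A}^{\times})$ in terms of the automorphic spectra of inner forms of general linear groups, preserving all multiplicities. There is no restriction on the characteristic and no separability assumption. We deduce strong multiplicity one for the whole spectrum of every algebra over a number field, and of every basic algebra in positive characteristic. For $\GL_{n}$ over a thickened curve of any length, we obtain it for the whole spectrum if $n\leq 7$, and for the discrete spectrum if $n$ is squarefree. We also prove a global version of Gutkin's conjecture, and extend Moore's multiplicity one theorem to algebra groups over function fields. For general split unipotent groups over these fields, the multiplicities can be unbounded.
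\end{abstract}

\maketitle

Let $F$ be a global field, let $\A$ be its ring of adeles, and fix a non-trivial character $\psi$ of $\A/F$. Characters are always continuous, with values in the unit circle $\T$. Every character of $\A/F$ has the form $\lambda\mapsto\psi(a\lambda)$ for a unique $a\in F$.

We work over a base ring $\Lambda$ which may be more general than $F$. If $F$ is a number field, then $\Lambda=F$. If $F$ is the function field of a smooth projective curve $C_{0}$ over a finite field, then $\Lambda$ is the local ring at the generic point of a scheme $C$ of finite type over $\Z$ with $C_{\mathrm{red}}=C_{0}$. For instance, $C$ may be $C_{0}$, or a smooth curve over $\mathbb{F}_{q}[t]/(t^{r})$ or over $\Z/p^{r}\Z$. Thus $\Lambda$ is a commutative Artinian local ring with residue field $F$; we denote its maximal ideal by $\fm$. For a closed point $v$ of $C$ we put $\Lambda_{v}=\Lambda\otimes_{\mathcal{O}_{C,v}}\widehat{\mathcal{O}}_{C,v}$, and for a set $\Omega$ of places we let $\Lambda_{\Omega}$ be the restricted product of the $\Lambda_{v}$, $v\in\Omega$, with respect to the images of the profinite rings $\widehat{\mathcal{O}}_{C,v}$. When $\Lambda=F$, these symbols denote the usual completions and their restricted products.

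For a finitely generated $\Lambda$-module $M$ we put $M_{\Omega}=M\otimes_{\Lambda}\Lambda_{\Omega}$; we write $M_{v}$ if $\Omega=\{v\}$, and $M_{\A}$ if $\Omega$ consists of all places. Since completion is exact on coherent sheaves, $M\mapsto M_{\Omega}$ is an exact functor with values in second countable locally compact abelian groups, and it is the usual one when $\fm M=0$. The module $M$ is discrete and cocompact in $M_{\A}$, and it embeds densely in each $M_{v}$.

By an \textit{algebra} we mean an associative $\Lambda$-algebra $\CA$ with identity which is finitely generated as a $\Lambda$-module; subalgebras contain the identity. The Jacobson radical $\CJ(\CA)$ is nilpotent, and $\CA/\CJ(\CA)$ is a semisimple $F$-algebra, not necessarily separable. We give the unit group $\CA_{\Omega}^{\times}$ the topology induced by $g\mapsto(g,g^{-1})$. It is a direct factor of the locally compact group $\CA_{\A}^{\times}$, in which $\CA^{\times}$ is discrete. If $\CI$ is a nilpotent ideal of $\CA$, then $1+\CI_{\A}$ is a closed normal subgroup of $\CA_{\A}^{\times}$ with quotient $(\CA/\CI)_{\A}^{\times}$.

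\begin{example}
The groups $\CA^{\times}$ include the general linear groups and their inner forms, their parabolic subgroups, the centralisers of arbitrary sets of matrices, and the groups $\GL_{n}(\Lambda)$. Following \cite{AD}, we call $\CA$ \textit{basic} if all its nilpotent elements lie in $\CJ(\CA)$, which means that $\CA/\CJ(\CA)$ is a product of division algebras; we call it \textit{split basic} if this quotient is a product of copies of $F$. If $\CN$ is a finite-dimensional nilpotent $F$-algebra, then $F\oplus\CN$ is split basic, and its unit group is the direct product of $F^{\times}$ and the \textit{algebra group} $1+\CN$. The unitriangular groups are algebra groups.
\end{example}

All representations are unitary and act on separable Hilbert spaces; $\Hom$ denotes bounded intertwining operators, and $\Ind$ denotes unitary induction. Our object of study is
$$L^{2}(\CA)=L^{2}(\CA^{\times}\backslash\CA_{\A}^{\times})=\Ind_{\CA^{\times}}^{\CA_{\A}^{\times}}(1).$$
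Two representations $X$ and $Y$ of $\CA_{\A}^{\times}$ will be called \textit{$\Omega$-disjoint} if $\Hom_{\CA_{\Omega}^{\times}}(X,Y)=0$. Our principal result reduces the spectral theory of $L^{2}(\CA)$ to that of semisimple algebras.

\begin{theorem}\label{main}
Let $\CA$ be an arbitrary algebra. There is a countable family $(\CB_{\sigma},\omega_{\sigma})_{\sigma\in\Sigma}$, where $\CB_{\sigma}$ is a subalgebra of $\CA$ and $\omega_{\sigma}$ is an irreducible representation of $\CB_{\sigma,\A}^{\times}$, with the following properties. Put $\CS_{\sigma}=\CB_{\sigma}/\CJ(\CB_{\sigma})$, and for every representation $X$ of $\CS_{\sigma,\A}^{\times}$ put
$$\Pi_{\sigma}(X)=\Ind_{\CB_{\sigma,\A}^{\times}}^{\CA_{\A}^{\times}}(\omega_{\sigma}\otimes X).$$
Let $\Omega$ be any non-empty set of places. Then:
\begin{enumerate}
\item $L^{2}(\CA)\cong\bigoplus_{\sigma\in\Sigma}\Pi_{\sigma}\big(L^{2}(\CS_{\sigma})\big)$.
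\item Each functor $\Pi_{\sigma}$ is fully faithful. Moreover, $\Pi_{\sigma}(X)$ and $\Pi_{\sigma}(Y)$ are $\Omega$-disjoint if and only if $X$ and $Y$ are $\Omega$-disjoint.
\item If $\sigma\neq\sigma'$, then $\Pi_{\sigma}(X)$ and $\Pi_{\sigma'}(Y)$ are $\Omega$-disjoint for all $X$ and $Y$.
\end{enumerate}
\end{theorem}

We say that $\CA$ satisfies \textit{strong multiplicity one} if any two mutually orthogonal closed invariant subspaces of $L^{2}(\CA)$ are $\Omega$-disjoint whenever $\Omega$ contains almost all places. When $\Omega$ consists of all places, this says that the whole of $L^{2}(\CA)$, including its continuous spectrum, is multiplicity free.

\begin{theorem}\label{multone}
An algebra $\CA$ satisfies strong multiplicity one if and only if all the semisimple algebras $\CS_{\sigma}$ do. This is the case under either of the following hypotheses.
\begin{itemize}
\item[(a)] $F$ is a number field, and $\CA$ is arbitrary.
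\item[(b)] $F$ is a function field, and every simple factor of $\CA/\CJ(\CA)$ is either a division algebra or a matrix algebra $M_{n}(F)$ with $n\leq 7$.
\end{itemize}
\end{theorem}

Two further consequences are proved at the end of the paper. Theorem~\ref{gutkin} shows that, for split basic algebras, the spectrum consists of representations induced from automorphic characters of unit groups of subalgebras. Theorem~\ref{discrete} describes the discrete spectrum, and gives strong multiplicity one for the discrete spectrum of $\GL_{n}(\Lambda)$ whenever $n$ is squarefree. We do not prove strong multiplicity one for all algebras in positive characteristic. What is missing concerns reductive groups only: it is the global Jacquet--Langlands correspondence, with multiplicity one, for $\GL_{m}(D)$ with $m\geq2$ and $D$ a non-commutative division algebra over a function field. We know of no published proof of this. Given it, our argument would apply to every algebra.

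Gutkin's conjecture \cite{Gu} asserts that the irreducible representations of an algebra group over a finite or local field are induced from characters of algebra subgroups. It was proved by Z.~Halasi \cite{Ha1} over finite fields and by M.~Boyarchenko \cite{Bo2} over local fields. It was extended to unit groups of split basic algebras by Halasi \cite{Ha2} and, for smooth representations over non-Archimedean local fields, by C.~Andr\'e and J.~Dias \cite{AD}, whose paper is our starting point. Over global fields, multiplicity one was known in two extreme cases. For semisimple algebras, it comes from the work of J.~Shalika \cite{Sh}, I.~Piatetski-Shapiro \cite{PS}, H.~Jacquet and Shalika \cite{JS}, C.~M{\oe}glin and J.-L.~Waldspurger \cite{MW1}, and A.~I.~Badulescu, D.~Renard and Ph.~Roche \cite{Ba,BRe,BRo}; we use their results. For unipotent groups over number fields, it is a theorem of C.~Moore \cite[Theorem~11]{Mo1}, whose proof rests on the orbit method. Automorphic functions on thickened curves were studied by A.~Braverman, D.~Kazhdan and A.~Polishchuk \cite{BKP}, and subsequently in \cite{KP,Wo}. The detailed results of those papers concern thickenings of length two, for which their orbit decomposition is the first step of our reduction.

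The proof of Theorem~\ref{main} follows the classical method of reducing to a Heisenberg group by repeated use of Mackey's theory; see \cite{Du} for algebraic Lie groups, and \cite{Bo1} for finite algebra groups. Two points are specific to our situation. The first is that automorphic characters which are conjugate at a single place are conjugate over $\Lambda$ (Proposition~\ref{hasse}). The second is that the Mackey obstruction at the last stage vanishes, compatibly with rational points (Proposition~\ref{weil}). Here we have neither an exponential map nor a Wedderburn complement, and the characteristic may be $2$. We obtain the vanishing by passing to $3\times3$ matrices and using the computation of the metaplectic kernel.

We shall use Mackey's theory \cite{Ma} in the following form, which does not require the orbits to be locally closed. We write $\vartheta^{g}(x)=\vartheta(gxg^{-1})$, and $G_{\vartheta}$ for the stabiliser of $\vartheta$ in $G$.

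\begin{lemma}\label{mackey}
Let $Q$ be a closed normal subgroup of a second countable locally compact group $G$, and let $\vartheta,\vartheta'$ be characters of $Q$. Let $X$ and $Y$ be representations of $G_{\vartheta}$ and $G_{\vartheta'}$ on which $Q$ acts by $\vartheta$ and $\vartheta'$, respectively. If $\vartheta$ and $\vartheta'$ are not $G$-conjugate, then $\Hom_{G}(\Ind X,\Ind Y)=0$. If $\vartheta=\vartheta'$, then induction is a bijection $\Hom_{G_{\vartheta}}(X,Y)\to\Hom_{G}(\Ind X,\Ind Y)$.
\end{lemma}

\begin{proof}
The map $g\mapsto\vartheta^{g}$ is a continuous injection of the $\sigma$-compact space $G_{\vartheta}\backslash G$ into the character group of $Q$. Hence it is a Borel isomorphism onto a Borel subset. It carries the canonical system of imprimitivity of $\Ind X$ to the spectral measure of the restriction of $\Ind X$ to $Q$. Intertwining operators respect spectral measures, which proves the first assertion. If $\vartheta=\vartheta'$, they therefore respect the systems of imprimitivity, and such operators are exactly the induced ones \cite[Chapter~6]{Fo}.
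\end{proof}

Moore's theorem does not extend to all unipotent groups over function fields, so the associative structure is needed even in the unipotent case.

\begin{example}
Let $F$ have characteristic $p$, let $\mathbf{U}$ be the group of $3\times3$ upper unitriangular matrices, and let $\Fr$ raise matrix entries to the $p$-th power. Let $\mathbf{U}$ act on the additive group $M_{3}$ by $h\cdot y=hy\Fr(h)^{-1}$. Then $\mathbf{G}=\mathbf{U}\ltimes M_{3}$ is a split unipotent group of dimension $12$. The character $\vartheta(y)=\psi(\tr y)$ of $M_{3}(\A)/M_{3}(F)$ is fixed by $h$ exactly when $\Fr(h)=h$. Its stabilisers in $\mathbf{U}(F)$ and $\mathbf{U}(\A)$ are thus $\Delta=\mathbf{U}(\fp)$ and the compact group $K=\prod_{v}\Delta$. By Fourier expansion along $M_{3}$ and induction in stages, $L^{2}(\mathbf{G}(F)\backslash\mathbf{G}(\A))$ contains
$$\Ind_{\Delta M_{3}(\A)}^{\mathbf{G}(\A)}(\vartheta)\cong\Ind_{KM_{3}(\A)}^{\mathbf{G}(\A)}\big(L^{2}(\Delta\backslash K)\otimes\vartheta\big).$$
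Let $\rho$ be an irreducible representation of $\Delta$ of degree $p$; its character vanishes outside the centre. Let $\tau=\bigotimes_{v}\tau_{v}$, where $\tau_{v}=\rho$ at $k\geq1$ places, $\tau_{v}=\overline{\rho}$ at $k$ other places, and $\tau_{v}$ is trivial elsewhere. Then $\tau$ occurs in $L^{2}(\Delta\backslash K)$ with multiplicity $p^{-3}\cdot p\cdot p^{2k}$. By Lemma~\ref{mackey}, $\Ind(\tau\otimes\vartheta)$ is irreducible, and it occurs in $L^{2}(\mathbf{G}(F)\backslash\mathbf{G}(\A))$ at least $p^{2k-2}$ times.
\end{example}

The next lemma is the source of all our rationality statements.

\begin{lemma}\label{rational}
Let $U$ and $W$ be finitely generated $\Lambda$-modules with $\fm W=0$. Let $\Phi\colon U_{\A}\times W_{\A}\to\T$ be a character in each variable which is trivial on $U\times W$ and satisfies $\Phi(\lambda u,w)=\Phi(u,\lambda w)$ for $\lambda\in\Lambda_{\A}$. Then there is a unique $\Lambda$-bilinear map $\varphi\colon U\times W\to F$ whose adelic extension satisfies $\Phi=\psi\circ\varphi$. If $U^{0}=\{u\in U:\varphi(u,W)=0\}$, then
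$$U^{0}_{\Omega}=\{u\in U_{\Omega}:\Phi(u,W_{\Omega})=1\}$$
for every set of places $\Omega$.
\end{lemma}

\begin{proof}
For $u\in U$ and $w\in W$, the map $\lambda\mapsto\Phi(u,\lambda w)$ is a character of $\A/F$. So it equals $\psi(\lambda\varphi(u,w))$ for a unique $\varphi(u,w)\in F$. Uniqueness shows that $\varphi$ is bilinear. Since $U$ and $W$ span $U_{\A}$ and $W_{\A}$ over $\Lambda_{\A}$, we have $\Phi=\psi\circ\varphi$. The injection $U/U^{0}\to\Hom_{F}(W,F)$ remains injective over $\Lambda_{\Omega}$, and $\psi$ identifies $\Hom_{F}(W,F)_{\Omega}$ with the character group of $W_{\Omega}$. This gives the last assertion.
\end{proof}

By a \textit{triple} we mean $t=(\CB,\CI,\chi)$, where $\CB$ is an algebra, $\CI$ is a nilpotent two-sided ideal of $\CB$, and $\chi$ is a character of $1+\CI_{\A}$ which is trivial on $1+\CI$ and satisfies
\begin{equation}\label{trace}
\chi(1+bx)=\chi(1+xb),\qquad b\in\CB_{\A},\ x\in\CI_{\A}.
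\end{equation}
In particular, $\chi$ is invariant under conjugation by $\CB_{\A}^{\times}$.

\begin{notation}
The following objects are attached to a triple $t=(\CB,\CI,\chi)$.
\begin{itemize}
\item $\CJ=\CJ(\CB)$ and $\CS=\CB/\CJ$.
\item $G=\CB_{\A}^{\times}$, $\Gamma=\CB^{\times}$, $P=1+\CJ_{\A}$ and $N=1+\CI_{\A}$. A subscript $\Omega$ on an adelic group indicates its direct factor over $\Omega$.
\item $\CM$ is the ideal $\{y\in\CJ:\CJ y+y\CJ\subseteq\CI\}$. It contains $\CI$, and $\fm\CM\subseteq\CI$.
\item $L^{2}(t)=\Ind_{\Gamma N}^{G}(\chi)$, where $\chi$ is extended to the closed subgroup $\Gamma N$ by making it trivial on $\Gamma$.
\end{itemize}
Thus $L^{2}(\CA)=L^{2}(t)$ for the triple $t=(\CA,0,1)$.
\end{notation}

Halasi and Boyarchenko proved the bilinearity of commutator pairings in algebra groups by means of free nilpotent algebras (see \cite[Proposition~3.1]{Bo2}). Condition \eqref{trace} allows a direct argument, based on the relations familiar from Dennis--Stein symbols. In any ring,
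\begin{align*}
(1+xy)(1+xy')&=1+x(y+y'+yxy'),\\
(1+yx)(1+y'x)&=1+(y+y'+yxy')x.
\end{align*}
Consequently, if $\vartheta$ and $\vartheta'$ are characters and $\Phi(x,y)=\vartheta(1+xy)\vartheta'(1+yx)^{-1}$, then
\begin{equation}\label{ds}
\begin{aligned}
\Phi(x,y)\Phi(x,y')&=\Phi\big(x,\,y+(1+yx)y'\big),\\
\Phi(x,y)\Phi(x',y)&=\Phi\big(x+(1+xy)x',\,y\big)
\end{aligned}
\end{equation}
wherever the terms are defined.

\begin{lemma}\label{pairing}
Let $t$ be a triple. There is a bilinear map $\beta\colon(\CJ/\CI)\times(\CM/\CI)\to F$ such that
$$\psi(\beta(x,y))=\chi(1+xy)\chi(1+yx)^{-1}=\chi\big((1+x)(1+y)(1+x)^{-1}(1+y)^{-1}\big)$$
for all $x\in\CJ_{\A}$ and $y\in\CM_{\A}$. It is alternating on $\CM/\CI$, and
\begin{equation}\label{balanced}
\beta(bx,y)=\beta(x,yb),\qquad\beta(xb,y)=\beta(x,by),\qquad b\in\CB.
\end{equation}
In particular, $\beta(\CJ^{2},\CM)=0$.
\end{lemma}

\begin{proof}
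Put $\Phi(x,y)=\chi(1+xy)\chi(1+yx)^{-1}$. By \eqref{trace}, this is $1$ if $x$ or $y$ lies in $\CI_{\A}$. Since $1+xy$ and $1+yx$ are units, \eqref{ds} with $x',y'\in\CI_{\A}$ shows that $\Phi(x,y)$ depends only on $x$ and $y$ modulo $\CI_{\A}$. For arbitrary $x'\in\CJ_{\A}$ and $y'\in\CM_{\A}$, the elements $xyx'$ and $yxy'$ lie in $\CI_{\A}$. So \eqref{ds} now shows that $\Phi$ is a character in each variable. Clearly $\Phi(\lambda x,y)=\Phi(x,\lambda y)$, and Lemma~\ref{rational} provides $\beta$. The identity $\Phi(\lambda y,y)=1$ shows that $\beta$ is alternating. As $xy$ and $yx$ lie in $\CI_{\A}$, \eqref{trace} gives $\chi(1+bxy)=\chi(1+xyb)$ and $\chi(1+yxb)=\chi(1+byx)$, which proves \eqref{balanced}. For $x_{1},x_{2}\in\CJ$ and $y\in\CM$ we get $\beta(x_{1}x_{2},y)=\beta(x_{2},yx_{1})=0$.

It remains to compute the commutator. Put $u=y(1+x)^{-1}$ and $z=u(1+u)^{-1}$, so that $z\equiv y$ modulo $\CI_{\A}$. Then
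\begin{align*}
(1+x)(1+y)(1+x)^{-1}&=1+u+xu=(1+xz)(1+u),\\
1+y&=1+u+ux=(1+u)(1+zx).
\end{align*}
The commutator is therefore $(1+xz)(1+u)(1+zx)^{-1}(1+u)^{-1}$. It lies in $N$, and since $\chi$ is invariant, its image under $\chi$ is $\Phi(x,z)=\Phi(x,y)$.
\end{proof}

An ideal $\CL$ of $\CB$ will be called \textit{isotropic} for $t$ if $\CI\subseteq\CL\subseteq\CM$ and $\beta(\CL,\CL)=0$. Fix such an ideal and put $Q=1+\CL_{\A}$. Let $\Theta$ be the set of characters of $Q$ which extend $\chi$ and are trivial on $1+\CL$. By Lemma~\ref{pairing}, $Q/\ker\chi$ is abelian. Also, $(1+\CL)N$ is closed in $Q$, with compact quotient $(\CL/\CI)_{\A}/(\CL/\CI)$. By Pontryagin duality, $\Theta$ is a non-empty countable set, and it is an orthonormal basis of $\Ind_{(1+\CL)N}^{Q}(\chi)$. The group $\Gamma$ acts on $\Theta$. The description of stabilisers in the next proof is modelled on \cite[Proposition~1]{AD}.

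\begin{proposition}\label{hasse}
Let $\vartheta,\vartheta'\in\Theta$, and let $\Omega$ be a non-empty set of places.
\begin{enumerate}
\item There is a subalgebra $\CB_{\vartheta}\supseteq\CL$ of $\CB$, independent of $\Omega$, such that $t_{\vartheta}=(\CB_{\vartheta},\CL,\vartheta)$ is a triple and $\CB_{\vartheta,\Omega}^{\times}$ is the stabiliser of $\vartheta|_{Q_{\Omega}}$ in $G_{\Omega}$. The stabiliser of $\vartheta$ in $\Gamma$ is $\CB_{\vartheta}^{\times}$.
\item If the restrictions of $\vartheta$ and $\vartheta'$ to $Q_{\Omega}$ are conjugate under $G_{\Omega}$, then $\vartheta$ and $\vartheta'$ are conjugate under $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Phi(b,y)=\vartheta(1+by)\vartheta'(1+yb)^{-1}$ for $b\in\CB_{\A}$ and $y\in\CL_{\A}$. This is $1$ if $y\in\CI_{\A}$, by \eqref{trace}. It is also $1$ if $b\in\CL_{\A}$, because $\CL$ is isotropic. By \eqref{ds}, it depends only on $b$ modulo $\CL_{\A}$ and on $y$ modulo $\CI_{\A}$. For $b'\in\CB_{\A}$ and $y'\in\CL_{\A}$ we have $byb'\in\CL_{\A}$ and $yby'\in\CI_{\A}$, so \eqref{ds} shows that $\Phi$ is a character in each variable. Lemma~\ref{rational}, applied to $\CB$ and $\CL/\CI$, gives a submodule $\CT=\CT(\vartheta,\vartheta')$ of $\CB$, containing $\CL$, such that
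$$\CT_{\Omega}=\{b\in\CB_{\Omega}:\vartheta(1+by)=\vartheta'(1+yb)\text{ for all }y\in\CL_{\Omega}\}$$
for every $\Omega$. On replacing $y$ by $yg^{-1}$, we see that a unit $g\in G_{\Omega}$ lies in $\CT_{\Omega}$ if and only if $\vartheta^{g}=\vartheta'$ on $Q_{\Omega}$.

Put $\CB_{\vartheta}=\CT(\vartheta,\vartheta)$. It contains $1$, and for $b,b'\in\CB_{\vartheta}$ we have
$$\vartheta(1+bb'y)=\vartheta(1+b'yb)=\vartheta(1+ybb').$$
So $\CB_{\vartheta}$ is a subalgebra, and $t_{\vartheta}$ is a triple. The stabiliser of $\vartheta|_{Q_{\Omega}}$ is $G_{\Omega}\cap\CB_{\vartheta,\Omega}$. Being closed under inversion, this set equals $\CB_{\vartheta,\Omega}^{\times}$. The same argument applies to $\Gamma$, and (i) follows.

Under the hypothesis of (ii), choose $v\in\Omega$. Then $\CT_{v}$ meets the open subset $\CB_{v}^{\times}$ of $\CB_{v}$. Since $\CT$ is dense in $\CT_{v}$, some $\gamma\in\CT$ is invertible in $\CB_{v}$. Multiplication by $\gamma$ is injective on $\CB$, which has finite length, and hence $\gamma\in\Gamma$. As $\gamma\in\CT_{\A}$, we have $\vartheta^{\gamma}=\vartheta'$ on the whole of $Q$.
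\end{proof}

\begin{proposition}\label{onestep}
Let $\Theta_{0}$ be a set of representatives for the $\Gamma$-orbits on $\Theta$. Then
$$L^{2}(t)\cong\bigoplus_{\vartheta\in\Theta_{0}}\Ind_{G_{\vartheta}}^{G}L^{2}(t_{\vartheta}).$$
Let $\vartheta,\vartheta'\in\Theta_{0}$, let $X$ and $Y$ be representations of $G_{\vartheta}$ and $G_{\vartheta'}$ on which $Q$ acts by $\vartheta$ and $\vartheta'$, and let $\Omega\neq\emptyset$. If $\vartheta\neq\vartheta'$, then $\Ind X$ and $\Ind Y$ are $\Omega$-disjoint. If $\vartheta=\vartheta'$, they are $\Omega$-disjoint if and only if $X$ and $Y$ are, and induction is a bijection $\Hom_{G_{\vartheta}}(X,Y)\to\Hom_{G}(\Ind X,\Ind Y)$.
\end{proposition}

\begin{proof}
Restriction of functions to $Q$ identifies $\Ind_{\Gamma N}^{\Gamma Q}(\chi)$ with the Hilbert space with orthonormal basis $\Theta$. The group $Q$ acts on the basis vector $\vartheta$ by the character $\vartheta$, and $\Gamma$ permutes the basis by conjugation. Hence
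$$\Ind_{\Gamma N}^{\Gamma Q}(\chi)\cong\bigoplus_{\vartheta\in\Theta_{0}}\Ind_{\Gamma_{\vartheta}Q}^{\Gamma Q}(\vartheta),$$
where $\vartheta$ is extended trivially to $\Gamma_{\vartheta}$. The decomposition follows from Proposition~\ref{hasse}(i) and induction in stages.

Both $G$ and $G_{\vartheta}$ are the direct products of their factors over $\Omega$ and over its complement. So the restriction of $\Ind X$ to $G_{\Omega}$ is a non-zero multiple of the representation induced from the restriction of $X$ to $\CB_{\vartheta,\Omega}^{\times}$. The remaining assertions now follow from Proposition~\ref{hasse} and Lemma~\ref{mackey}, applied to $Q_{\Omega}\subseteq G_{\Omega}$ and to $Q\subseteq G$.
\end{proof}

By \eqref{balanced}, every triple has a canonical isotropic ideal, namely
$$\CL(t)=\{y\in\CM:\beta(\CM,y)=0\}.$$
We call $t$ \textit{terminal} if $\CL(t)=\CI$.

\begin{lemma}\label{terminal}
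If $t$ is terminal, then $\CJ^{2}\subseteq\CI$, and $\beta$ is a non-degenerate alternating form on the $F$-vector space $V=\CJ/\CI$.
\end{lemma}

\begin{proof}
Suppose that $\CJ^{2}\not\subseteq\CI$, and let $k\geq2$ be maximal with $\CJ^{k}\not\subseteq\CI$. Then $\CJ^{k}\subseteq\CM$, and $\beta(x,y)=-\beta(y,x)=0$ for $x\in\CM$ and $y\in\CJ^{k}$, by Lemma~\ref{pairing}. Thus $\CJ^{k}\subseteq\CL(t)=\CI$, a contradiction. Therefore $\CM=\CJ$, and the radical of $\beta$ is $\CL(t)/\CI=0$.
\end{proof}

Let $t$ be terminal. The group
$$\sH=(P\times\T)/\{(x,\chi(x)^{-1}):x\in N\}$$
is a central extension of $V_{\A}$ by $\T$, and its commutator pairing $\psi\circ\beta$ identifies $V_{\A}$ with its dual. In other words, $\sH$ is a Heisenberg group. The image $\Delta$ of $1+\CJ$ in $\sH$ maps isomorphically onto $V$, which is its own orthogonal in $V_{\A}$. By the Stone--von Neumann--Mackey theorem \cite[\S1]{Mu}, $\sH$ has a unique irreducible representation on which $\T$ acts by the identity character, and this representation is induced from $\T\Delta$. Hence
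$$\rho=\Ind_{\Gamma N}^{\Gamma P}(\chi)$$
restricts to the unique irreducible representation of $P$ on which $N$ acts by $\chi$. Its space $\CH$ consists of functions on $\Delta\backslash\sH$, and $\gamma\in\Gamma$ acts by $(\rho(\gamma)\phi)(h)=\phi(\gamma^{-1}h\gamma)$. The main point of the proof of Theorem~\ref{main} is the following.

\begin{proposition}\label{weil}
If $t$ is terminal, then $\rho$ extends from $\Gamma P$ to a representation $\omega$ of $G$.
\end{proposition}

\begin{proof}
Let $\widetilde{G}$ be the group of pairs $(g,T)$, where $g\in G$ and $T$ is a unitary operator on $\CH$ such that $T\rho(x)T^{-1}=\rho(gxg^{-1})$ for all $x\in P$. It is a closed subgroup of the product of $G$ and the unitary group of $\CH$ (with the strong topology), so it is a Polish group. By the uniqueness of $\rho|_{P}$, the projection $\widetilde{G}\to G$ is surjective with kernel $\T$. It is open by the open mapping theorem. Thus $\widetilde{G}$ is a locally compact central extension of $G$. We regard $\Gamma P$ as a subgroup of $\widetilde{G}$ by means of $x\mapsto(x,\rho(x))$; then $P$ is closed and normal.

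It suffices to find a character $\xi$ of $\widetilde{G}$ which is the identity on $\T$ and is trivial on $\Gamma P$, for then we may put $\omega(g)=\xi(g,T)^{-1}T$. We construct $\xi$ in four steps.

\begin{step}\label{s1}
There is a terminal triple $t'=(M_{3}(\CB),M_{3}(\CI),\chi')$ such that $\chi'$ is trivial on upper and on lower unitriangular matrices, and $\chi'(\diag(x_{1},x_{2},x_{3}))=\chi(x_{1}x_{2}x_{3})$. Its alternating form on $M_{3}(V)$ is $\beta'(x,y)=\sum_{i,j}\beta(x_{ij},y_{ji})$.
\end{step}

We use the following theorem of Vaserstein and Swan (\cite{Va,Sw}; see also \cite[Theorem~1.15]{Ol}). If $\fa$ is an ideal contained in the radical of a ring $\CR$, then $1+\fa\to K_{1}(\CR,\fa)$ is surjective, and its kernel is generated by the elements $(1+rx)(1+xr)^{-1}$ with $r\in\CR$ and $x\in\fa$. Furthermore, $1+rx$ and $1+xr$ have the same class in $K_{1}(\CR,\fa)$ for all $r\in M_{n}(\CR)$ and $x\in M_{n}(\fa)$. (The functor $K_{1}$ was applied to algebra groups in \cite{Bo1}, following a suggestion of V.~Drinfeld.)

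By \eqref{trace}, $\chi$ factors through $K_{1}(\CB_{\A},\CI_{\A})$. Let $\chi'$ be its pullback to $1+M_{3}(\CI_{\A})$. This homomorphism satisfies \eqref{trace} and has the stated values. Gaussian elimination writes every element of $1+M_{3}(\CI_{\A})$ as a product of a lower unitriangular, a diagonal and an upper unitriangular element. The factors depend continuously on the element, and they are rational if it is rational. So $\chi'$ is continuous and trivial on $1+M_{3}(\CI)$, and $t'$ is a triple.

The radical of $M_{3}(\CB)$ is $M_{3}(\CJ)$, whose square lies in $M_{3}(\CI)$. Let $x,y\in\CJ_{\A}$, and let $e_{ij}$ denote the matrix units. Then $\chi'(1+xe_{ij}\,ye_{kl})$ equals $\chi(1+xy)$ if $(k,l)=(j,i)$, and equals $1$ otherwise. This gives the formula for $\beta'$. In particular $\beta'$ is non-degenerate, which completes Step~\ref{s1}.

We mark the objects attached to $t'$ with a prime; thus $G'=\GL_{3}(\CB_{\A})$.

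\begin{step}\label{s2}
The embedding $\diag\colon G^{3}\to G'$ lifts to a continuous homomorphism $\iota\colon\widetilde{G}^{3}\to\widetilde{G}'$ which restricts to multiplication $\T^{3}\to\T$ and maps $(\Gamma P)^{3}$ into $\Gamma'P'$.
\end{step}

Let $V^{+}$ and $V^{-}$ be the strictly upper and strictly lower triangular parts of $M_{3}(V)$. They are totally isotropic and dual to each other. The space $M_{3}(V)$ is the orthogonal sum of three diagonal copies of $V$ and of $V^{+}\oplus V^{-}$. Accordingly, $\sH'$ is the central product of three copies of $\sH$ and of the preimage $\sH_{0}$ of $(V^{+}\oplus V^{-})_{\A}$.

Since $\chi'$ is trivial on unitriangular matrices, the images in $\sH'$ of the upper and lower unitriangular subgroups of $P'$ map isomorphically onto $V^{+}_{\A}$ and $V^{-}_{\A}$. We identify them with these spaces, so that $\sH_{0}=\T\,V^{+}_{\A}V^{-}_{\A}$. Conjugation by $d\in\diag(G^{3})$ preserves both subgroups, and acts on each of them by an $\A$-linear automorphism. The group $\Delta'$ is the product of the three copies of $\Delta$ and of $\Delta_{0}=V^{+}V^{-}$. It follows that
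$$\CH'=\CH\otimes\CH\otimes\CH\otimes\CH_{0},$$
where $\CH_{0}$ is the representation of $\sH_{0}$ induced from $\T\Delta_{0}$. An element of $\diag(\Gamma^{3})$ acts on each of the four factors by conjugation of the argument.

Now realise the irreducible representation of $\sH_{0}$ on $L^{2}(V^{-}_{\A})$, by inducing from $\T V^{+}_{\A}$. The formula
$$(r(d)f)(u)=|d|^{-1/2}f(d^{-1}ud),\qquad d\in\diag(G^{3}),$$
where $|d|$ is the module of conjugation by $d$ on $V^{-}_{\A}$, defines a representation which implements the conjugation action on $\sH_{0}$. It is trivial on $\diag(P^{3})$, because $\CJ^{2}\subseteq\CI$. For a Schwartz--Bruhat function $f$ put
$$f^{\sharp}(h)=\sum_{u\in V^{-}}(hf)(u),\qquad h\in\sH_{0}.$$
For a suitable Haar measure, $f\mapsto f^{\sharp}$ extends to a unitary $\sH_{0}$-isomorphism $L^{2}(V^{-}_{\A})\to\CH_{0}$ \cite{We}, by which we transport $r$ to $\CH_{0}$. If $d\in\diag(\Gamma^{3})$, then $d$ preserves $V^{-}$ and $|d|=1$, whence $(r(d)f)^{\sharp}(h)=f^{\sharp}(d^{-1}hd)$. Therefore
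$$\iota\big((g_{1},T_{1}),(g_{2},T_{2}),(g_{3},T_{3})\big)=\big(d,\,T_{1}\otimes T_{2}\otimes T_{3}\otimes r(d)\big),\qquad d=\diag(g_{1},g_{2},g_{3}),$$
has all the properties required in Step~\ref{s2}.

Put $E=\widetilde{G}'/P'$. This is a topological central extension of $\GL_{3}(\CS_{\A})$ by $\T$, and $\Gamma'$ provides a splitting over $\GL_{3}(\CS)$. Let $\CS_{i}$ be the simple factors of $\CS$, let $K_{i}$ be the centre of $\CS_{i}$, and let $\bR_{i}$ be the $K_{i}$-group of elements of reduced norm one in $M_{3}(\CS_{i})$. It is absolutely almost simple, simply connected and isotropic. The kernel of the reduced norm
$$\Nrd\colon\GL_{3}(\CS_{\A})\to\prod_{i}\A_{K_{i}}^{\times}$$
is $R=\prod_{i}\bR_{i}(\A_{K_{i}})$. We need three known facts.
\begin{itemize}
\item[(A)] If $k$ is $K_{i}$ or one of its completions, then the abstract group $\bR_{i}(k)$ is perfect. This is the vanishing of $SK_{1}$ over local and global fields (\cite{Wa}; see \cite{Gi} for all characteristics).
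\item[(B)] Let $k$ be a non-Archimedean local field, let $\mu(k)$ be its group of roots of unity, and let $n\geq3$. A topological central extension of $\SL_{n}(k)$ by $\T$ has a bimultiplicative symbol $c\colon k^{\times}\times k^{\times}\to\T$ such that lifts of $\diag(a_{1},\ldots,a_{n})$ and $\diag(b_{1},\ldots,b_{n})$ have commutator $\prod_{j}c(a_{j},b_{j})$. One has $c^{|\mu(k)|}=1$, and the extension splits continuously if $c=1$ (\cite{Mo2,Mat}; see also \cite{Mi}).
\item[(C)] Let $w$ be a non-Archimedean place of $K_{i}$, and let $\A_{K_{i}}^{w}$ be the ring of adeles without the component at $w$. A topological central extension of $\bR_{i}(\A_{K_{i}}^{w})$ by $\T$ which splits over $\bR_{i}(K_{i})$ splits continuously. This is the triviality of the metaplectic kernel $M(\{w\},\bR_{i})$ \cite[Main Theorem]{PR}.
\end{itemize}

\begin{step}\label{s3}
The extension $E$ has a continuous splitting $s$ over $R$, and $s(R)$ is a closed normal subgroup of $E$.
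\end{step}

Fix $i$ and write $K=K_{i}$. Infinitely many places of $F$ split completely in the maximal separable subextension of $K/F$. Choose such a non-Archimedean place $v$, and a place $w$ of $K$ above it, so that $\CS_{i}\otimes_{K}K_{w}\cong M_{e}(K_{w})$ for some $e$. Then $K_{w}=F_{v}$ in characteristic zero, and $K_{w}/F_{v}$ is purely inseparable in characteristic $p$. Let $c$ be the symbol of the restriction of $E$ to $\bR_{i}(K_{w})=\SL_{3e}(K_{w})$.

Let $\lambda\in F_{v}^{\times}$ and $b\in K_{w}^{\times}$. Let $g\in\CS_{v}^{\times}$ have component $\diag(b,1,\ldots,1)$ in the factor $M_{e}(K_{w})$, and component $1$ in the other simple factors of $\CS_{v}$. Consider
$$x=\diag(\lambda,\lambda^{-1},1),\qquad y=\diag(g,1,g^{-1})$$
in $\GL_{3}(\CS_{v})$. A lift of $\lambda$ to $\Lambda_{v}^{\times}$ is central in $G$; paired with the identity operator, it gives a central element of $\widetilde{G}$. By Step~\ref{s2}, the lifts of $x$ and $y$ to $E$ therefore commute. Write $x=x_{w}x^{w}$, where $x_{w}\in\bR_{i}(K_{w})$ and $x^{w}$ has trivial component in that factor. Taking commutators of lifts with $x^{w}$ defines a homomorphism $\bR_{i}(K_{w})\to\T$, which is trivial by (A). So the lifts of $x_{w}$ and $y$ commute, and (B) gives $c(\lambda,b)=1$.

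In characteristic zero, this says that $c=1$. In characteristic $p$, it shows that $c$ is killed by a power of $p$. Since $|\mu(K_{w})|$ is then prime to $p$, we again have $c=1$. Thus $E$ splits continuously over $\bR_{i}(K_{w})$. This splitting is unique by (A), so its image is a closed normal subgroup of the preimage of $\bR_{i}(\A_{K})$ in $E$. The quotient is a central extension of $\bR_{i}(\A_{K}^{w})$ which splits over $\bR_{i}(K)$. By (C), it has a character which is the identity on $\T$. Pulling back this character, we see that $E$ splits continuously over $\bR_{i}(\A_{K})$.

By (A), the groups $\bR_{i}(\A_{K_{i}})$ have no non-trivial characters. Hence the splittings for different $i$ commute, and they combine to a continuous splitting $s$ over $R$. For the same reason $s$ is unique, so its image is normal. The image is closed because $R$ is closed and $s$ is continuous. This completes Step~\ref{s3}.

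\begin{step}
The character $\xi$ exists.
\end{step}

Put $\overline{E}=E/s(R)$. The reduced norm induces a continuous homomorphism $\overline{E}\to\prod_{i}\A_{K_{i}}^{\times}$ with kernel $\T$. The groups $\CS_{\A}^{\times}$ and $\GL_{3}(\CS_{\A})$ have the same reduced norms, namely the ideles which are positive at the ramified real places. Hence each of the two subgroups $\iota(\widetilde{G}\times1\times1)$ and $\iota(1\times\widetilde{G}\times1)$ maps onto $\overline{E}$. These subgroups commute with each other, so $\overline{E}$ is abelian.

Let $\overline{\Gamma}$ be the image of $\Gamma'$ in $\overline{E}$. The splitting given by $\Gamma'$ agrees with $s$ on $\prod_{i}\bR_{i}(K_{i})$, because this group is perfect. So the reduced norm maps $\overline{\Gamma}$ injectively into the discrete subgroup $\prod_{i}K_{i}^{\times}$. It follows that $\overline{\Gamma}$ is discrete and meets $\T$ trivially. Thus $\T$ is a compact subgroup of the locally compact abelian group $\overline{E}/\overline{\Gamma}$, and its identity character extends to that group. Pull the extension back to $\widetilde{G}'$, and then to $\widetilde{G}$ by $\iota(\,\cdot\,,1,1)$. By Step~\ref{s2}, the resulting character $\xi$ is the identity on $\T$ and is trivial on $\Gamma P$. This proves the proposition.
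\end{proof}

\begin{proposition}\label{last}
Let $t$ be terminal, and let $\omega$ be as in Proposition~\ref{weil}. Then $L^{2}(t)\cong\omega\otimes L^{2}(\CS)$. The functor $X\mapsto\omega\otimes X$ is fully faithful on representations of $\CS_{\A}^{\times}$. For every non-empty $\Omega$, the representations $\omega\otimes X$ and $\omega\otimes Y$ are $\Omega$-disjoint if and only if $X$ and $Y$ are.
\end{proposition}

\begin{proof}
We have $G/P=\CS_{\A}^{\times}$ and $\Gamma P/P=\CS^{\times}$, so
$$L^{2}(t)\cong\Ind_{\Gamma P}^{G}(\omega|_{\Gamma P})\cong\omega\otimes\Ind_{\Gamma P}^{G}(1)\cong\omega\otimes L^{2}(\CS).$$
Let $\Omega'$ be the complement of $\Omega$. The Stone--von Neumann--Mackey theorem gives $\CH=\CH_{\Omega}\otimes\CH_{\Omega'}$, where the two factors are irreducible under $P_{\Omega}$ and $P_{\Omega'}$. Since $G_{\Omega}$ commutes with $P_{\Omega'}$, it acts on the first factor only, by a representation $\omega_{\Omega}$. Thus $\omega\otimes X$ restricts to a non-zero multiple of $\omega_{\Omega}\otimes X$. By Schur's lemma for $P_{\Omega}$, the $G_{\Omega}$-homomorphisms $\omega_{\Omega}\otimes X\to\omega_{\Omega}\otimes Y$ are exactly the operators $1\otimes T$ with $T\in\Hom_{\CS_{\Omega}^{\times}}(X,Y)$. This proves the last assertion. Taking for $\Omega$ the set of all places gives full faithfulness.
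\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the corresponding statement for an arbitrary triple $t=(\CB,\CI,\chi)$, with $\CB$ and $L^{2}(t)$ in place of $\CA$ and $L^{2}(\CA)$, and with the additional property that $N$ acts on every $\Pi_{\sigma}(X)$ by $\chi$. We use induction on the length of the $\Lambda$-module $\CB/\CI$.

If $t$ is terminal, the family consists of the single pair $(\CB,\omega)$, and Proposition~\ref{last} applies. Otherwise, apply Proposition~\ref{onestep} with $\CL=\CL(t)\neq\CI$. Each $\CB_{\vartheta}/\CL$ has smaller length than $\CB/\CI$, so each $t_{\vartheta}$ has a family $\Sigma_{\vartheta}$ with the required properties. Let $\Sigma$ be the disjoint union of the $\Sigma_{\vartheta}$ for $\vartheta\in\Theta_{0}$. By induction in stages, the functor attached to $t$ and $\sigma\in\Sigma_{\vartheta}$ is the functor attached to $t_{\vartheta}$ and $\sigma$, followed by $\Ind_{G_{\vartheta}}^{G}$. The group $Q$ acts by $\vartheta$ on the values of the functor attached to $t_{\vartheta}$. Hence (i), (ii) and (iii) follow from Proposition~\ref{onestep} and the inductive hypothesis. The additional property holds because $\vartheta$ extends the $G$-invariant character $\chi$. The theorem is the case $t=(\CA,0,1)$.
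\end{proof}

The set $\Sigma$ so obtained is canonical. It is the set of $\CA^{\times}$-conjugacy classes of chains of triples which start at $(\CA,0,1)$, proceed by the steps $t\mapsto t_{\vartheta}$ attached to the ideals $\CL(t)$, and stop at the first terminal triple. For a given chain, the extension $\omega_{\sigma}$ is unique up to a character of $\CS_{\sigma,\A}^{\times}$ trivial on $\CS_{\sigma}^{\times}$.

To deduce Theorem~\ref{multone} we need the semisimple case. The next proposition is a combination of known theorems (for number fields, compare \cite{Ya}). We include the deduction because our formulation involves the continuous spectrum.

\begin{proposition}\label{semisimple}
Let $\CS$ be a semisimple $F$-algebra. If $F$ is a function field, assume that each simple factor of $\CS$ is a division algebra or a matrix algebra over a field. Then $\CS$ satisfies strong multiplicity one.
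\end{proposition}

\begin{proof}
We regard the unit group of each simple factor as a reductive group over the centre of that factor. The Levi subgroups are products of groups $\GL_{m}(D)$, where $D$ is a central division algebra of degree $d$ over a global field $K$; in positive characteristic, $m=1$ or $d=1$. For these groups the following results are known.
\begin{itemize}
\item[(D)] A discrete automorphic representation occurs with multiplicity one, is determined by almost all of its local components, and agrees at almost all places with a discrete automorphic representation of $\GL_{md}(\A_{K})$. See \cite{Sh,PS,JS,MW1} for $d=1$, \cite{Ba,BRe} for number fields, and \cite[Theorems~3.2 and~3.3]{BRo} for $m=1$ over function fields.
\item[(E)] A discrete automorphic representation of $\GL_{n}(\A_{K})$ has cuspidal support of the form $\{\pi|\det|^{(k+1)/2-j}:1\leq j\leq k\}$, with $\pi$ unitary cuspidal, and is determined by it \cite{MW1}. A multiset of cuspidal representations is determined by the unions of their Satake parameters at almost all places \cite[Theorem~4.4]{JS}.
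\item[(F)] At every place, parabolic induction takes irreducible unitary representations to irreducible representations \cite{Be,Se,BHLS,BRe}.
\end{itemize}
By Langlands' spectral decomposition (see \cite[Chapter~VI]{MW2} for all global fields) and by (D), there is a direct integral decomposition
$$L^{2}(\CS)\cong\int_{\Xi}^{\oplus}I(\xi)\,d\mu(\xi).$$
Here $\Xi$ is the standard Borel space of conjugacy classes of pairs formed by a Levi subgroup and a unitary discrete automorphic representation of it, and $I(\xi)$ is the parabolically induced representation. Each $I(\xi)$ is irreducible, by (F). A multiset is a union of segments as in (E) in at most one way, as one sees by successively removing a longest segment. So, by (D) and (E), $\xi$ is determined by the Satake parameters of $I(\xi)$ at almost all places.

For a Borel subset $B$ of $\Xi$, let $X_{B}$ be the corresponding subspace of $L^{2}(\CS)$. We claim that $X_{B}$ and $X_{B'}$ are $\Omega$-disjoint if $B\cap B'=\emptyset$ and $\Omega$ contains almost all places. After partitioning $B$ and $B'$ into countably many pieces and shrinking $\Omega$, we may assume that all the places in $\Omega$ are non-Archimedean, that the simple factors of $\CS$ are split above them, and that $I(\xi)$ is unramified there for every $\xi\in B\cup B'$. The map sending $\xi\in B\cup B'$ to its Satake parameters over $\Omega$ is Borel and injective, so the images of $B$ and $B'$ are disjoint Borel sets. These sets carry the joint spectral measures of the spherical Hecke operators over $\Omega$ on the spherical vectors of $X_{B}$ and $X_{B'}$. An $\CS_{\Omega}^{\times}$-homomorphism $X_{B}\to X_{B'}$ therefore kills all the vectors which are spherical over $\Omega$. These vectors generate $X_{B}$ under $\CS_{\Omega}^{\times}$, and the claim follows.

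In particular, every endomorphism of $L^{2}(\CS)$ commutes with the projections onto the subspaces $X_{B}$. It is thus decomposable, and it is a scalar on almost every $I(\xi)$. So every closed invariant subspace has the form $X_{B}$, and the claim proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multone}]
By Theorem~\ref{main}, the functors $\Pi_{\sigma}$ identify the commutant of $L^{2}(\CA)$, as a von Neumann algebra, with the product of the commutants of the $L^{2}(\CS_{\sigma})$. Hence the closed invariant subspaces of $L^{2}(\CA)$ are the sums $\bigoplus_{\sigma}\Pi_{\sigma}(X_{\sigma})$, where $X_{\sigma}$ is a closed invariant subspace of $L^{2}(\CS_{\sigma})$. Two such sums are orthogonal if and only if the corresponding subspaces of $L^{2}(\CS_{\sigma})$ are orthogonal for every $\sigma$. By (ii) and (iii) of Theorem~\ref{main}, the same holds for $\Omega$-disjointness. This proves the first assertion, and case (a) follows from Proposition~\ref{semisimple}.

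In case (b), let $M_{m}(D)$ be a simple factor of $\CS_{\sigma}$, where $D$ is a division algebra of degree $d$ over its centre. The kernel of $\CB_{\sigma}\to\CA/\CJ(\CA)$ is nilpotent. So the simple $\CB_{\sigma}$-module $D^{m}$ is a composition factor of the restriction of some simple $\CA$-module $W$. If $\CA$ acts on $W$ through a division algebra, then so does $\CB_{\sigma}$, and $m=1$. Otherwise $md^{2}\leq\dim_{F}W\leq7$, so that $m=1$ or $d=1$. Thus Proposition~\ref{semisimple} applies to every $\CS_{\sigma}$.
\end{proof}

For the algebras considered in \cite{AD}, the Heisenberg representations can be eliminated altogether. The result is the global form of Gutkin's conjecture, together with Moore's theorem for algebra groups in all characteristics.

\begin{theorem}\label{gutkin}
The following assertions hold over every global field.
\begin{enumerate}
\item Let $\CA$ be split basic. There is a countable family of subalgebras $\CB_{\sigma}$ of $\CA$, with characters $\vartheta_{\sigma}$ of $\CB_{\sigma,\A}^{\times}$ trivial on $\CB_{\sigma}^{\times}$, such that
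$$L^{2}(\CA)\cong\bigoplus_{\sigma}\int^{\oplus}\Ind_{\CB_{\sigma,\A}^{\times}}^{\CA_{\A}^{\times}}(\vartheta_{\sigma}\eta)\,d\eta.$$
Here $\CS_{\sigma}=\CB_{\sigma}/\CJ(\CB_{\sigma})$, and $\eta$ runs over the character group of $\CS_{\sigma,\A}^{\times}/\CS_{\sigma}^{\times}$ with its Haar measure. All these induced representations are irreducible and pairwise inequivalent.
\item Let $\CN$ be a finite-dimensional nilpotent $F$-algebra. Then the space $L^{2}\big((1+\CN)\backslash(1+\CN_{\A})\big)$ is a multiplicity free direct sum of irreducible representations. Each of them is induced from a character of $1+\CN'_{\A}$ trivial on $1+\CN'$, for some multiplicatively closed $F$-subspace $\CN'$ of $\CN$. For every place $v$, their restrictions to $1+\CN_{v}$ are pairwise disjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Every subalgebra $\CB$ of $\CA$ is split basic, because its image in $\CA/\CJ(\CA)$ is a product of copies of $F$ (compare \cite[Lemma~1]{AD}). Suppose that $(\CB,\CI,\chi)$ is terminal and that $V\neq0$. If $e_{1},\ldots,e_{r}$ are the primitive idempotents of $\CS\cong F^{r}$, then any line in a non-zero component $e_{i}Ve_{j}$ is a sub-bimodule of $V$. Since $\beta$ is alternating, the preimage of this line is an isotropic ideal strictly containing $\CI$. So the induction in the proof of Theorem~\ref{main} can be continued until $\CI=\CJ$. At that stage $\CH$ is one-dimensional, and $\omega$ is a character trivial on $\Gamma$. We obtain a family as in Theorem~\ref{main} in which every $\omega_{\sigma}$ is a character $\vartheta_{\sigma}$. Assertion (i) follows from the Plancherel theorem for the abelian groups $\CS_{\sigma,\A}^{\times}/\CS_{\sigma}^{\times}$, since induction commutes with direct integrals.

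For (ii), take $\Lambda=F$ and $\CA=F\oplus\CN$, so that $\CA_{\A}^{\times}=\A^{\times}\times(1+\CN_{\A})$ and $\CB_{\sigma}=F\oplus\CN_{\sigma}$ with $\CN_{\sigma}\subseteq\CN$. Let $\pi_{\sigma}$ be the representation of $1+\CN_{\A}$ induced from the restriction of $\vartheta_{\sigma}$ to $1+\CN_{\sigma,\A}$. By properties (ii) and (iii) of Theorem~\ref{main} for the family just constructed, the $\pi_{\sigma}$ are irreducible, and they are pairwise disjoint on each $1+\CN_{v}$. By property (i),
$$L^{2}(F^{\times}\backslash\A^{\times})\otimes L^{2}\big((1+\CN)\backslash(1+\CN_{\A})\big)\cong L^{2}(F^{\times}\backslash\A^{\times})\otimes\bigoplus_{\sigma}\pi_{\sigma}.$$
The second factor on the left is a direct sum of irreducible representations, because the quotient is compact. Distinct multiples of $L^{2}(F^{\times}\backslash\A^{\times})$ are inequivalent representations of $\A^{\times}$. Comparing isotypic components under $1+\CN_{\A}$, we conclude that this factor is isomorphic to $\bigoplus_{\sigma}\pi_{\sigma}$.
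\end{proof}

Our last result concerns the discrete spectrum. Let $Z$ be the image of $\Lambda_{\A}^{\times}$ in $\CA_{\A}^{\times}$, let $\zeta$ be a character of $Z$ which is trivial on the image of $\Lambda^{\times}$, and put
$$L^{2}(\CA,\zeta)=\Ind_{Z\CA^{\times}}^{\CA_{\A}^{\times}}(\zeta).$$
The subgroup $Z\CA^{\times}$ is closed, because the module of left multiplication on $(\CA/\CJ(\CA))_{\A}$ is trivial on $\CA^{\times}$ and is proper on $\Lambda_{\A}^{\times}/\Lambda^{\times}$. In the notation of Theorem~\ref{main}, $Z$ acts on $\omega_{\sigma}$ by a character, which we write as $\zeta\zeta_{\sigma}^{-1}$. Let $\Sigma(\zeta)$ be the set of those $\sigma$ for which $\zeta_{\sigma}$ factors through the quotient $\A^{\times}$ of $Z$.

\begin{theorem}\label{discrete}
For every algebra $\CA$ we have
$$L^{2}(\CA,\zeta)\cong\bigoplus_{\sigma\in\Sigma(\zeta)}\Pi_{\sigma}\big(L^{2}(\CS_{\sigma},\zeta_{\sigma})\big).$$
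The irreducible closed subspaces are exactly the $\Pi_{\sigma}(\tau)$, where $\sigma\in\Sigma(\zeta)$, the algebra $\CS_{\sigma}$ is simple, and $\tau$ is an irreducible closed subspace of $L^{2}(\CS_{\sigma},\zeta_{\sigma})$. The multiplicity of $\Pi_{\sigma}(\tau)$ equals that of $\tau$.

Suppose moreover that $\CA$ satisfies \textup{(a)} or \textup{(b)} of Theorem~\ref{multone}, or that $\CA/\CJ(\CA)\cong M_{n}(F)$ with $n$ squarefree. Then any two distinct irreducible closed subspaces of $L^{2}(\CA,\zeta)$ are $\{v\}$-disjoint for infinitely many places $v$.
\end{theorem}

\begin{proof}
For a triple $t$ with $\CB\subseteq\CA$, put $L^{2}(t,\zeta)=\Ind_{Z\Gamma N}^{G}(\zeta\chi)$ if $\zeta$ and $\chi$ agree on $Z\cap\Gamma N$, and $L^{2}(t,\zeta)=0$ otherwise. We follow the reduction with these spaces in place of $L^{2}(t)$.

Consider first the situation of Proposition~\ref{onestep}. If $L^{2}(t,\zeta)=0$, then every $L^{2}(t_{\vartheta},\zeta)$ is zero. Otherwise, restriction to $Q$ identifies $\Ind_{Z\Gamma N}^{Z\Gamma Q}(\zeta\chi)$ with the closed span of those $\vartheta\in\Theta$ which agree with $\zeta\chi$ on $Q\cap Z\Gamma N$. These are exactly the $\vartheta$ with $L^{2}(t_{\vartheta},\zeta)\neq0$. As before, we obtain $L^{2}(t,\zeta)\cong\bigoplus_{\vartheta\in\Theta_{0}}\Ind_{G_{\vartheta}}^{G}L^{2}(t_{\vartheta},\zeta)$.

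If $t$ is terminal, the image of $\fm$ in $\CB$ is central, so it lies in $\CL(t)=\CI$. Since $\A^{\times}\cap\CS^{\times}=F^{\times}$, it follows that $Z\cap\Gamma N$ is the image of $\Lambda^{\times}(1+\fm_{\A})$, and that $P\cap Z\Gamma N=(1+\CJ)N$. Thus $L^{2}(t,\zeta)\neq0$ exactly when the corresponding $\sigma$ lies in $\Sigma(\zeta)$. In that case $\Ind_{Z\Gamma N}^{Z\Gamma P}(\zeta\chi)$ is the restriction of $\omega$ twisted by $\zeta_{\sigma}$, and hence $L^{2}(t,\zeta)\cong\omega\otimes L^{2}(\CS,\zeta_{\sigma})$. This proves the decomposition.

By Theorem~\ref{main}(ii) and (iii), the irreducible closed subspaces are the $\Pi_{\sigma}(\tau)$ with $\tau\subseteq L^{2}(\CS_{\sigma},\zeta_{\sigma})$ irreducible, and multiplicities are preserved. Such a $\tau$ has a central character, so the absolute values of its elements are invariant under the centre of $\CS_{\sigma,\A}^{\times}$. If $\CS_{\sigma}$ is not simple, this centre is non-compact modulo $\A^{\times}$ and its rational points, and the quotient acts properly on $\A^{\times}\CS_{\sigma}^{\times}\backslash\CS_{\sigma,\A}^{\times}$. This is incompatible with square integrability. So $\CS_{\sigma}=M_{m}(D)$ is simple. If $K$ is its centre, then $\A_{K}^{\times}/K^{\times}\A^{\times}$ is compact, and $\tau$ is a discrete automorphic representation in the usual sense.

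Let $d$ be the degree of $D$. If $\CA/\CJ(\CA)\cong M_{n}(F)$, then every composition factor of the $\CB_{\sigma}$-module $F^{n}$ is isomorphic to $D^{m}$. Hence $md^{2}[K:F]$ divides $n$, and $d=1$ if $n$ is squarefree. Together with the proof of Theorem~\ref{multone}, this shows that statement (D) in the proof of Proposition~\ref{semisimple} applies to $\CS_{\sigma}$ under each of our hypotheses. Finally, suppose that $\Pi_{\sigma}(\tau)$ and $\Pi_{\sigma'}(\tau')$ are $\{v\}$-disjoint for only finitely many $v$. Then $\sigma=\sigma'$ by Theorem~\ref{main}(iii), and $\tau_{v}\cong\tau'_{v}$ for almost all $v$ by Theorem~\ref{main}(ii). By (D), $\tau=\tau'$.
\end{proof}

\end{document}
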